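# Confinement-induced Resonances in Quasi-one-dimensional Traps of Arbitrary Shape: A Single Resonance Requires Harmonic Confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the confinement-induced resonances of two atoms with zero-range interaction in an arbitrary continuous confining potential. Harmonic traps are known to have one resonance, whatever their anisotropy. We prove the converse: every other trap has at least two, except at isolated collision energies. Harmonic traps are also singled out by the binding energy of their weakly bound dimer. The number of resonances is infinite, at all but countably many energies, for every nonanalytic trap, every anharmonic separable polynomial trap, and every harmonic trap deformed by a lattice or a localized potential. No perturbation is assumed small. In a two-channel model, an anharmonic trap can have a single zero-energy resonance for at most one value of the Feshbach width parameter.

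## I. Introduction

Two atoms in a tight waveguide are totally reflected when the three-dimensional scattering length $a_s$ takes a special value. This confinement-induced resonance (CIR) was predicted by Olshanii [1] and traced to a bound state of the transversally excited channels [2]. Haller *et al.* [3] found that the associated loss feature splits in an anisotropic trap. Zhang and Zhang [4] and Peng *et al.* [5] then showed that a harmonic trap has exactly one CIR for every anisotropy. Using a two-channel model for the relative motion, Ref. [4] argued further that this number does not depend on the details of the confinement.

Harmonic traps are special because the center-of-mass (COM) motion separates [6]. Peano *et al.* [7] reduced the problem for a general trap to the spectrum of an integral operator. They found several CIRs in examples and observed that symmetry allows infinitely many in principle. Resonances with COM-excited dimers [8] now explain the observed splitting [9,10], and have been studied in three-dimensional lattices and multiwell potentials [11,12]. These calculations treat particular potentials, numerically or perturbatively. An eigenvalue of the operator of Ref. [7] produces a CIR only if a certain overlap is nonzero. To our knowledge it has remained open whether some anharmonic shape makes all overlaps but one vanish.

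Here we show that no shape does so over any interval of collision energies. The result of Refs. [4,5] thereby becomes a characterization of harmonic traps among all continuous confining potentials. We also obtain a second characterization from the dimer binding energy. Finally, we prove that the number of CIRs is infinite for several explicit classes of traps, which contain the magnetic guide of Ref. [7] and the sextic transverse potentials of Refs. [10,12].

Section II recalls the scattering solution and defines the number of CIRs. Section III gives the two characterizations. Section IV treats traps with infinitely many CIRs, and Sec. V treats the two-channel model. Section VI states what remains open. Supporting estimates are in Appendices A–C.

## II. Hamiltonian and the number of resonances

We set $\hbar=m=1$ and consider

$$
H=\sum_{i=1,2}\left[\tfrac12\mathbf p_i^2+U(R_i)\right]+4\pi a_s\,\delta(\mathbf r)\frac{\partial}{\partial r}r .
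\tag{1}
$$

Here $R_i=(x_i,y_i)$ and $\mathbf r$ is the relative position. We assume only that **$U$ is continuous and tends to $+\infty$ as $|R|\to\infty$**. The trap is *harmonic* if $U$ is a quadratic polynomial.

Let $V=U-e_0$, where $e_0$ is the transverse ground state energy. The transverse Hamiltonian $h=-\frac12\nabla^2+V$ has eigenvalues $0=\varepsilon_0<\varepsilon_1\le\cdots$ and a positive, bounded, normalized ground state $\phi=e^{-S}$. We write $v=\phi^2$. The pair energy $E$ is measured from the lowest threshold, so one channel is open for $0\le E=k^2<\varepsilon_1$. Inner products refer to $L^2(\mathbb R^2)$, and $C$ denotes constants.

We use the solution of Peano *et al.* [7]. Let $K_t$ be the kernel of $e^{-th}$, and let $T_t$ be the operator with kernel

$$
T_t(R,R')=4\pi t\,K_t(R,R')^2 .
\tag{2}
$$

Near coincidence the wave function behaves as $f(R)(1/r-1/a_s)$. A bound state of energy $E=-\kappa^2$ exists when $\Gamma(E)f=f/a_s$, where

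$$
\Gamma(E)=\frac1{2\sqrt\pi}\int_0^\infty\frac{dt}{t^{3/2}}\left(1-e^{Et}T_t\right).
\tag{3}
$$

Removing the ground channel replaces $T_t$ by $\tilde T_t=T_t-4\pi t|v\rangle\langle v|$ and gives

$$
A(E)=\frac1{2\sqrt\pi}\int_0^\infty\frac{dt}{t^{3/2}}\left(1-e^{Et}\tilde T_t\right),
\qquad
\Gamma(-\kappa^2)=A(-\kappa^2)-\frac{2\pi}{\kappa}|v\rangle\langle v| .
\tag{4}
$$

These are the operators $-4\pi\zeta_E$ and $-4\pi\tilde\zeta_E$ of Ref. [7], for $\Gamma$ and $A$ respectively. The even scattering amplitude is

$$
f_e=\frac{-1}{1+ika_{\rm 1D}},\qquad
\frac1{a_{\rm 1D}}=2\pi\left\langle v,\,[A(E)-1/a_s]^{-1}v\right\rangle .
\tag{5}
$$

A CIR is a value of $1/a_s$ at which $a_{\rm 1D}=0$. The number $n(E)$ of CIRs is therefore the number of distinct eigenvalues of $A(E)$ whose eigenspace is not orthogonal to $v$. We use this definition for $E<0$ as well.

Appendix A establishes two properties. First, for $E<\varepsilon_1$ the operator $A(E)$ is self-adjoint and bounded below, with compact resolvent, and $A(E)-A(0)$ is bounded and analytic in $E$. Second, for every smooth $f$ of compact support,

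$$
\lim_{t\to0}\frac{(1-T_t)f}{t}=H_df,\qquad H_d=-\tfrac14\nabla^2+2V ,
\tag{6}
$$

with convergence in norm. The operator $H_d$ describes the COM motion of a pointlike dimer. Since $2V=|\nabla S|^2-\nabla^2S$, we have

$$
\frac{H_dv}{v}=-\tfrac12\nabla^2S=V-\tfrac12|\nabla S|^2 .
\tag{7}
$$

By the Kato–Rellich theorem ([13], Theorem VII.3.9), a family with the first property has a complete orthonormal set of eigenvectors that are analytic, together with their eigenvalues, on $(-\infty,\varepsilon_1)$. We merge identical eigenvalue branches and discard those whose overlap with $v$ vanishes identically. Then

$$
\frac1{a_{\rm 1D}}=2\pi\sum_{j=1}^{\mathcal N}\frac{w_j(E)}{\alpha_j(E)-1/a_s},
\tag{8}
$$

with distinct analytic functions $\alpha_j$ and analytic weights $w_j\not\equiv0$. The number $\mathcal N\in\{1,2,\dots,\infty\}$ depends only on the trap.

Clearly $n(E)\le\mathcal N$. For each finite $N\le\mathcal N$, analyticity gives $n(E)\ge N$ outside a set with no accumulation point in $(-\infty,\varepsilon_1)$. In particular, $n(E)=\mathcal N$ for all but countably many $E$.

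## III. Single resonance and bound state energy

**Result 1.** *The following statements are equivalent.*

1. *The trap is harmonic.*
2. *There is a single CIR for a set of energies with an accumulation point in $(-\infty,\varepsilon_1)$. Equivalently, $\mathcal N=1$.*
3. *There are a constant $c>0$ and a real function $b(E)$, analytic at $E=0$, such that for a sequence $\kappa\to0^+$ a bound state of energy $-\kappa^2$ exists at*

$$
\frac1{a_s}=b(-\kappa^2)-\frac c\kappa .
\tag{9}
$$

We begin with the known direction. The function

$$
q_t(R,R')=K_t(R,R')\,\phi(R')/\phi(R)
$$

is a probability density in $R'$, and $T_tv/v=4\pi t\int q_t^2\,dR'$. In a harmonic trap, $q_t$ is Gaussian with variances $(1-e^{-2\omega_it})/2\omega_i$, which do not depend on $R$. Hence $T_tv=\lambda(t)v$, with

$$
\lambda(t)=\prod_{i=x,y}\left(\frac{2\omega_it}{1-e^{-2\omega_it}}\right)^{1/2}.
\tag{10}
$$

Thus $v$ is an eigenvector of $A(E)$ and of $\Gamma(E)$, with respective eigenvalues

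$$
\alpha_h(E)=\frac1{2\sqrt\pi}\int_0^\infty\frac{dt}{t^{3/2}}\left\{1-e^{Et}\left[\lambda(t)-2t\sqrt{\omega_x\omega_y}\right]\right\},
\qquad
\beta(E)=\alpha_h(E)-\frac{\sqrt{\omega_x\omega_y}}{\kappa}.
\tag{11}
$$

Statements 2 and 3 follow. The condition $1/a_s=\alpha_h(0)$ is the CIR of Refs. [4,5].

Next we show that statement 2 implies statement 1. If $\mathcal N=1$, then $v$ is an eigenvector of $A(E)$ for every $E<\varepsilon_1$. For $f$ orthogonal to $v$, differentiating $\langle f,A(E)v\rangle=0$ gives

$$
\int_0^\infty dt\;t^{-1/2}e^{Et}\langle f,T_tv\rangle=0\qquad(E<0).
$$

By uniqueness of the Laplace transform, $T_tv$ is a multiple of $v$ for all $t>0$. Taking the inner product of Eq. (6) with $v$ then shows that $H_dv=dv$ as distributions, for some constant $d$. By Eq. (7),

$$
\nabla^2S=-2d .
\tag{12}
$$

Therefore $S+d|R|^2/2$ solves Laplace's equation on the whole plane. Since $\phi$ is bounded, this function is bounded below by $-C(1+|R|^2)$. The one-sided Liouville theorem says that such a solution is a polynomial of degree at most two. Hence $S$ is quadratic, and so is $2V=|\nabla S|^2-\nabla^2S$.

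It remains to show that statement 3 implies statement 2. Put $w=c/2\pi$ and $X(E)=[A(E)-b(E)]/2\pi$. At the scattering length (9),

$$
\Gamma(E)-\frac1{a_s}=\frac{2\pi}\kappa\Big[w+\kappa X(E)-|v\rangle\langle v|\Big].
$$

For small $\kappa$ we have $w+\kappa X\ge w/2$, so the bound state condition becomes

$$
\left\langle v,[w+\kappa X(-\kappa^2)]^{-1}v\right\rangle=1 .
\tag{13}
$$

Replacing $X(-\kappa^2)$ by $X(0)$ changes the left side by $O(\kappa^3)$. Let $\mu$ be the spectral measure of $X(0)$ in $v$. The limit $\kappa\to0$ gives $\|v\|^2=w$, and Eq. (13) then yields

$$
\int\frac{x\,d\mu(x)}{w+\kappa x}=O(\kappa^2).
$$

The integrand is bounded below and increases as $\kappa$ decreases. By monotone convergence, $\int x\,d\mu=0$. Subtracting the two relations gives

$$
\int\frac{x^2\,d\mu(x)}{w+\kappa x}=O(\kappa).
$$

By Fatou's lemma $\int x^2d\mu=0$. Thus $v$ lies in the domain of $X(0)$, and $X(0)v=0$.

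The vector $y(E)=X(E)v$ is therefore analytic near $E=0$, and Eq. (13) can be rewritten exactly as

$$
\langle v,y(E)\rangle=\kappa\left\langle y(E),[w+\kappa X(E)]^{-1}y(E)\right\rangle .
\tag{14}
$$

Suppose that $y(E)=E^jy_j+\cdots$ with $y_j\ne0$. The right side is then asymptotic to $\kappa^{4j+1}\|y_j\|^2/w$, an odd power of $\kappa$. The left side is a convergent series in $\kappa^2$. The two cannot agree on a sequence $\kappa\to0$. Hence $y(E)$ vanishes identically near $E=0$, which is statement 2. This completes the proof.

Two consequences follow. First, *every anharmonic trap has at least two CIRs at all sufficiently small positive energies*. Second, a trap whose dimer follows the curve $1/a_s=\beta(E)$ of a harmonic trap is itself harmonic, with the same frequencies. Indeed, $\beta$ determines $\lambda(t)$, whose behavior at small and large $t$ gives $\omega_x+\omega_y$ and $\omega_x\omega_y$.

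## IV. Traps with infinitely many resonances

We treat separable traps $U=U_1(x)+U_2(y)$ and axially symmetric traps $U=U_1(|R|)$ together. In this section $r=x$ and $\nu=1$ for the former, while $r=|R|$ and $\nu=2$ for the latter.

We say that $g(r)$ is *of order $j$* if $r^{n-j}g^{(n)}(r)$ has a finite limit as $r\to+\infty$ for every $n\ge0$. The limit for $n=0$ is denoted by $[g]$. The limit for $n=1$ is then $j[g]$.

**Result 2.** *An anharmonic trap has $\mathcal N=\infty$ in each of the following cases.*

(a) *$U$ fails to be real-analytic at some point.*

(b) *$U$ is separable or axially symmetric, and $U_1$ is of order $p>0$ with $[U_1]>0$, where $p\ne2$ and $p\ne2+2\nu/(2l-1)$ for $l=1,2,\dots$*

(c) *$U$ is a separable polynomial, or an axially symmetric polynomial other than a sextic with rational $\phi'/\phi$.*

(d) *$U=\frac12(\omega_x^2x^2+\omega_y^2y^2)+W$, with $\omega_x,\omega_y>0$ and*

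$$
W=W_0(R)+\sum_{j=1}^{J}c_j\cos(Q_j\cdot R+\vartheta_j),\qquad Q_j\neq0,
$$

*where $W_0$ has bounded continuous second derivatives and $\nabla W_0\to0$ at infinity.*

Case (b) includes the magnetic guide $U\propto(1+|R|^2/R_0^2)^{1/2}$. Case (d) includes an optical lattice of any depth in a harmonic envelope, and any Gaussian dimple or barrier.

For cases (a)–(c) we compare with the pointlike dimer. Let $N_d$ be the number of distinct eigenvalues of $H_d$ whose eigenspace is not orthogonal to $v$. We claim that

$$
\mathcal N\ge N_d .
\tag{15}
$$

Suppose $\mathcal N$ is finite. For every $E<0$, the vector $v$ lies in an invariant subspace of $A(E)$ of dimension at most $\mathcal N$. By Eq. (4) this subspace is also invariant under $\Gamma(E)$. So the spectral measure of $\Gamma(E)$ in $v$ is supported on at most $\mathcal N$ points.

For smooth $f$ of compact support, Eq. (6) gives

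$$
2\kappa\,[\Gamma(-\kappa^2)-\kappa]f=\frac{\kappa}{\sqrt\pi}\int_0^\infty\frac{dt}{\sqrt t}\,e^{-\kappa^2t}\,\frac{(1-T_t)f}{t}\;\longrightarrow\;H_df
\qquad(\kappa\to\infty).
$$

These $f$ form a core of $H_d$, because $V$ is continuous and bounded below. Convergence on a core implies strong resolvent convergence ([13], Corollary VIII.1.6), and hence weak convergence of spectral measures. A weak limit of measures supported on at most $\mathcal N$ points has the same property. This proves Eq. (15).

We now assume $N_d<\infty$ and derive a contradiction in each of the cases (a)–(c).

*Case (a).* Write $v=\sum_jf_j$ as a finite sum, with $H_df_j=d_jf_j$. Equation (7) expresses the potential through these functions:

$$
V=\frac{\sum_jd_jf_j}{v}+\frac{|\nabla v|^2}{8v^2},\qquad \nabla^2f_j=4(2V-d_j)f_j .
\tag{16}
$$

This is a closed elliptic system for the $f_j$. Its right side is analytic in $f_j$ and $\nabla f_j$, because $v>0$. Since $V$ is locally bounded, the $\nabla f_j$ are Hölder continuous. Equation (16) then makes $V$, and hence the second derivatives of the $f_j$, Hölder continuous. Such solutions of analytic elliptic systems are real-analytic [14]. Therefore $V$ is real-analytic, contrary to assumption.

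*Case (b).* In a separable trap, the spectral measure of $H_d$ in $v$ is the convolution of two one-dimensional measures. It suffices to treat the $x$ factor, for which we keep the same notation.

With $\sigma=S'$, the operator $L=v^{-1}H_dv$ acts as

$$
Lg=-\frac14\left(g''+\frac{\nu-1}{r}g'\right)+\sigma g'-\frac12\left(\sigma'+\frac{\nu-1}r\sigma\right)g .
\tag{17}
$$

Appendix B shows that $\sigma$ is of order $p/2$, with $[\sigma]>0$. If $g$ is of order $j$, then $Lg$ is of order $j+p/2-1$, and

$$
[Lg]=\left(j-\frac{p/2+\nu-1}{2}\right)[\sigma]\,[g].
$$

Starting from $g=1$, we meet the orders $j=l(p/2-1)$ with $l=0,1,\dots$. The prefactor vanishes only if $(2l-1)(p/2-1)=\nu$, which is excluded. The functions $L^l1$ thus have nonzero leading terms with distinct powers of $r$. The vectors $H_d^lv$ are then linearly independent, contradicting $N_d<\infty$.

*Case (c).* In the separable case choose $U_1$ to have degree $p>2$. Case (b) leaves only $(\nu,p)=(1,4)$ and $(2,6)$.

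Using $\phi''=2V\phi-(\nu-1)\phi'/r$, write each $H_d^lv$ as a quadratic form in $\phi$ and $\phi'$ with Laurent polynomial coefficients. Assign the weights $1$, $0$ and $p/2$ to $r$, $\phi$ and $\phi'$. Up to terms of lower weight, $d/dr$ acts by $\phi\mapsto\phi'$ and $\phi'\mapsto2V\phi$, with the coefficients held fixed. This operation annihilates $H_dv=V\phi^2-\phi'^2/2$. By induction,

$$
H_d^lv=(2V)^{l-1}\left(V\phi^2-\tfrac12\phi'^2\right)+\text{terms of weight less than }lp .
$$

A linear relation among the $H_d^lv$ is therefore a nontrivial quadratic equation for $\sigma=-\phi'/\phi$, with rational coefficients. Since $\phi$ is an entire function of $r$, the function $\sigma$ is both meromorphic and algebraic, and so is rational.

For $(2,6)$ this is excluded by hypothesis. For $(1,4)$ it gives $\sigma\sim[\sigma]x^2$ at both ends of the real line. Then $\phi$ diverges as $x\to-\infty$, which is impossible.

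*Case (d).* Here we use the bound state characterization of Sec. III. Fix $E<0$, and let $\beta=\beta(E)$ be the value (11) for the harmonic part of $U$. Appendix C constructs unit disks $\mathcal D_n$ receding from the axis, and numbers $\theta_n\to0$, such that for every sufficiently negative $\alpha$

$$
\left|1-(\beta-\alpha)\frac{[\Gamma(E)-\alpha]^{-1}v}{v}\right|\le2\theta_n\quad\text{almost everywhere in }\mathcal D_n .
\tag{18}
$$

Suppose $\mathcal N<\infty$. Then $v=\sum_{j=1}^Nf_j$ with $\Gamma(E)f_j=\gamma_jf_j$ and distinct $\gamma_j$. The fraction in Eq. (18) equals $\sum_j(f_j/v)/(\gamma_j-\alpha)$.

Choose $N+1$ values of $\alpha$, and in each disk a point where Eq. (18) holds for all of them. Letting $n\to\infty$ shows that, on these values, $1/(\beta-\alpha)$ lies in the span of the $1/(\gamma_j-\alpha)$. A Cauchy determinant with distinct nodes is nonzero, so $\beta$ equals one of the $\gamma_j$.

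Thus $\beta(E)$ is an eigenvalue of $\Gamma(E)$ for every $E<0$. It has the form (9), so Result 1 forces the trap to be harmonic. This contradiction completes the proof.

## V. The two-channel model

We now let the interaction proceed through a pointlike closed-channel molecule, with negligible background scattering. The molecule has mass $2$ and feels the potential $2U$, so it moves according to $H_d$. Eliminating it gives the effective-range boundary condition [15], in which $1/a_s$ is replaced by $1/a_s+R_*(E-H_d)$. Here $R_*\ge0$ is the width parameter of the Feshbach resonance, and $1/a_s$ is linear in the magnetic field. Equation (5) holds with $A$ replaced by the quadratic form sum

$$
A_*(E)=A(E)+R_*(H_d-E),
\tag{19}
$$

which again has compact resolvent.

**Result 3.** *Let the trap be anharmonic.*

1. *For fixed $R_*$, a single CIR can occur only at isolated energies.*
2. *For fixed $E$, including $E=0$, a single CIR can occur for at most one $R_*$.*
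3. *In cases (a)–(c) of Result 2 and for fixed $E$, including $E=0$, there are infinitely many CIRs for all but countably many $R_*$.*

The first statement follows as in Sec. III, because $dA_*/dE$ and $dA/dE$ differ by a multiple of the identity.

For the second, suppose $v$ is an eigenvector of $A_*$ for two values of $R_*$. Test both equations against smooth functions of compact support and subtract. This gives $H_dv=dv$, and Eq. (12) makes the trap harmonic.

For the third, $A_*$ is an analytic family of forms for $R_*>0$. The counting argument of Sec. II therefore applies with $R_*$ in place of $E$ ([13], Remark VII.4.22). As $R_*\to\infty$, the operator $A_*/R_*$ converges to $H_d-E$ on a core. As in Eq. (15), the number of coupled branches is at least $N_d=\infty$.

The two-channel argument of Ref. [4] retains only the relative motion and one molecular state. Result 3 shows that, once the COM motion is included, its single CIR persists over a range of energies or widths only in harmonic traps.

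## VI. Conclusion

Among all continuous confining potentials, the harmonic ones are exactly those with a single CIR over a range of collision energies. They are also exactly those whose dimer obeys Eq. (9). Every other trap has at least two CIRs outside isolated energies, and the traps listed in Result 2 have infinitely many outside a countable set.

We have not proved that $\mathcal N=\infty$ for every anharmonic trap, and the bound (15) cannot do so by itself. For example, $U=8|R|^6-8|R|^2$ has $\phi\propto e^{-|R|^4}$, and Eq. (17) gives $L1=-8r^2$ and $Lr^2=-1$. Thus $N_d=2$, and for this trap we know only that $\mathcal N\ge2$. Our results also allow an accidental cancellation at one prescribed pair $(E,R_*)$, such as $(0,0)$, and they give no lower bound on the widths of the additional resonances.

## Appendix A: Properties of the Contact Operator

The Feynman–Kac formula bounds $K_t$ by $e^{Ct}$ times the free heat kernel. Hence $\|T_t\|\le e^{2Ct}$. Expanding in the eigenfunctions $\phi_m$ of $h$ gives

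$$
\langle f,T_tf\rangle=4\pi t\sum_{m,n}e^{-t(\varepsilon_m+\varepsilon_n)}|\langle\phi_m\phi_n,f\rangle|^2 .
$$

The operator $\tilde T_t$ omits the term $m=n=0$, so

$$
0\le\tilde T_t\le\frac t\delta\,e^{-\varepsilon_1(t-\delta)}\,T_\delta\qquad(t\ge\delta).
\tag{A1}
$$

The integral for $A(E)-A(0)$ therefore converges in norm and is analytic for ${\rm Re}\,E<\varepsilon_1$.

Let $A^\delta$ and $\Gamma^\delta$ be the bounded operators obtained by integrating over $t>\delta$. On $0<t<1$, their integrands become nonnegative after adding the integrable scalar $Ct^{-1/2}$. An increasing family of closed nonnegative forms with a densely defined limit converges in the strong resolvent sense to the self-adjoint operator of that limit [16]. This defines $A$ and $\Gamma$ as $\delta\to0$. Density follows from Eq. (6), proved below. That equation also shows that smooth $f$ of compact support lie in the operator domains, and that Eqs. (3) and (4) converge in norm on them.

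Each $T_t$ is compact. Its part with $|R|<\rho$ is Hilbert–Schmidt. The rest tends to zero in norm as $\rho\to\infty$, because $0\le T_t(R,R')\le C_tK_t(R,R')$ and $e^{-th}$ is compact.

By Eq. (A1), $A^\delta$ is therefore $(\pi\delta)^{-1/2}$ minus a compact operator. Since $A\ge A^\delta-C$ for every $\delta<1$, the essential spectrum of $A$ is empty.

To prove Eq. (6), write the two Feynman–Kac paths as $R+B_s\pm Y_s$. Here $B$ is a Brownian motion with generator $\nabla^2/4$, and $Y$ is an independent bridge with the same diffusion constant and $Y_0=Y_t=0$. Then

$$
(T_tf)(R)=\mathbb E\left[e^{-I}f(R+B_t)\right],\qquad
I=\sum_\pm\int_0^tV(R+B_s\pm Y_s)\,ds .
$$

Setting $I=0$ gives $e^{t\nabla^2/4}f$, which supplies the kinetic term.

In the difference, paths on which $|B_s|+|Y_s|$ exceeds $1$ have probability $o(t)$. Since $e^{-I}\le e^{2Ct}$, they contribute $o(t)$ in norm. For the other paths, $R$ is restricted to a fixed bounded set. There $(1-e^{-I})/t$ is bounded and tends in probability to $2V(R)$. Dominated convergence gives Eq. (6).

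## Appendix B: Asymptotic Behavior of the Ground State

In case (b), $\sigma=-\phi'/\phi$ satisfies

$$
\sigma'=\sigma^2-2V-(\nu-1)\sigma/r .
\tag{B1}
$$

The Liouville–Green theorem for the decaying solution [17] gives $\sigma/\sqrt{2V}\to1$. By Eq. (B1), every derivative of $\sigma$ is polynomially bounded.

Suppose that $r^{j-p/2}\sigma^{(j)}$ converges for all $j<n$. Differentiating Eq. (B1) $n$ times gives

$$
\sigma^{(n+1)}-P\sigma^{(n)}=s_n,\qquad P=2\sigma-(\nu-1)/r .
$$

The source $s_n$ contains only $V^{(n)}$ and lower derivatives of $\sigma$, so $r^{n-p}s_n$ converges. The homogeneous solution grows faster than any power. Therefore

$$
\sigma^{(n)}(r)=-\int_r^\infty dr'\,s_n(r')\exp\left(-\int_r^{r'}P\right).
$$

Rescaling $r'-r$ by $r^{-p/2}$, which is small compared with $r$, shows that $r^{n-p/2}\sigma^{(n)}$ converges. By induction, $\sigma$ is of order $p/2$.

## Appendix C: The Resolvent Far from the Axis

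We prove Eq. (18). Let $\Omega={\rm diag}(\omega_x,\omega_y)$, $R_t=e^{-\Omega t}R$ and $\hat t=\min(t,1)$. Let $\ell=\ln(\phi/\phi_h)$, where $\phi_h$ is the ground state for $W=0$. In case (d), the first and second derivatives of $W$ are bounded.

*Uniform estimates.* Let $\xi$ be the Ornstein–Uhlenbeck process with drift $-\Omega\xi$, unit noise and $\xi_0=0$. For every $T$, the Feynman–Kac formula gives

$$
e^{\ell(R)}\propto\mathbb E\exp\left[-\int_0^TW(R_s+\xi_s)\,ds+\ell(R_T+\xi_T)\right],
\tag{C1}
$$

with a factor independent of $R$. Since $e^{-Th}\phi_h\to\langle\phi,\phi_h\rangle\phi$, the same expression without its last term converges, after normalization, to $e^\ell$.

If a random function $\Phi$ has first and second derivatives bounded by constants, so does $\ln\mathbb Ee^{\Phi}$. Its gradient is a weighted mean of $\nabla\Phi$. Its Hessian is a weighted mean of the Hessian of $\Phi$ plus the covariance of $\nabla\Phi$. Because $e^{-\Omega s}$ is integrable, these bounds are uniform in $T$. Thus $\nabla\ell$ is bounded and Lipschitz.

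Let $p_t$ be the centered Gaussian density of $\xi_t$. Conditioned on $\xi_t=\zeta$, the path is $M_s\zeta+\eta_s$, where $M_s=\sinh(\Omega s)/\sinh(\Omega t)$ and the bridge $\eta$ does not depend on $\zeta$. Hence $q_t(R,R_t+\zeta)=p_t(\zeta)e^{\Lambda(\zeta)}$, with

$$
\Lambda(\zeta)=\text{const}+\ell(R_t+\zeta)+\ln\mathbb E\exp\left[-\int_0^tW(R_s+M_s\zeta+\eta_s)\,ds\right].
\tag{C2}
$$

As $\int_0^t\|M_s\|\,ds\le C$, the gradient of $\Lambda$ is bounded and Lipschitz, uniformly in $R$ and $t$. Thus, for $j=1,2$,

$$
e^{j[\Lambda(\zeta)-\Lambda(0)]}=1+j\,\nabla\Lambda(0)\cdot\zeta+O\!\left(|\zeta|^2e^{C|\zeta|}\right).
$$

The variances of $p_t$ are $O(\hat t)$. The normalization $\int p_te^\Lambda=1$ then gives $\Lambda(0)=O(\hat t)$.

The operator $\tau_t=v^{-1}T_tv$ has kernel $4\pi tq_t^2$. Therefore

$$
(\tau_tg)(R)=\lambda(t)\int g(R_t+\zeta)\,dm(\zeta),\qquad dm=\tilde p_t\,e^{2\Lambda}d\zeta ,
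$$

where $\tilde p_t$ is the centered Gaussian with half the variances of $p_t$. The expansion above gives, uniformly in $R$ and $t$,

$$
\int dm=1+O(\hat t),\qquad\int\zeta\,dm=O(\hat t),\qquad\int|\zeta|^2dm=O(\hat t).
\tag{C3}
$$

In particular, the following function is bounded:

$$
D(R)=\frac1{2\sqrt\pi}\int_0^\infty\frac{dt}{t^{3/2}}\,e^{-\kappa^2t}\,\big|(\tau_t1)(R)-\lambda(t)\big| .
$$

*Escaping sequences.* Call a sequence $R^n$ *escaping* if

$$
\int_{s_1}^{s_2}\left[W(R^n_s+\gamma(s))-W(R^n_s)\right]ds\to0
\tag{C4}
$$

for all $0\le s_1<s_2$ and every continuous path $\gamma$.

An example is $R^n=n\mathbf e$, where $\mathbf e$ is a unit vector with $Q_j\cdot\Omega\mathbf e\ne0$ for every $j$. The contribution of $W_0$ vanishes because $\nabla W_0\to0$. The cosine terms vanish by the Riemann–Lebesgue lemma, because each phase $Q_j\cdot e^{-\Omega s}\mathbf e$ is analytic and nonconstant in $s$.

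If $R^n$ is escaping, so is $R^n_{s_n}+y_n$ for any bounded sequences $s_n\ge0$ and $y_n$. To see this, pass to convergent subsequences and use the Lipschitz continuity of $W$.

Along an escaping sequence, $\ell(R^n+\zeta)-\ell(R^n)\to0$ for fixed $\zeta$. Indeed, compare Eq. (C1) at the two points for fixed $T$. The last terms differ by at most $C\|e^{-\Omega T}\||\zeta|$. The integrals differ by a bounded amount that tends to zero for each path, by Eq. (C4). After division by its value at $\xi=0$, the weight lies between $\exp[\pm C(1+T)\max_{s\le T}|\xi_s|]$. Dominated convergence gives

$$
\limsup_n|\ell(R^n+\zeta)-\ell(R^n)|\le C\|e^{-\Omega T}\||\zeta| ,
$$

and $T$ is arbitrary.

Apply this to the escaping sequence $R^n_t$, and apply Eq. (C4) to the last term of Eq. (C2). We obtain $\Lambda(\zeta)-\Lambda(0)\to0$ for fixed $t$ and $\zeta$, and normalization gives $\Lambda(0)\to0$. By dominated convergence,

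$$
D(R^n)\to0\quad\text{along every escaping sequence.}
\tag{C5}
$$

*Comparison function.* Fix an escaping sequence, put $\langle y\rangle=(1+|y|^2)^{1/2}$, and define

$$
\chi_n(R)=\inf_{s\ge0}e^{\kappa^2s/2}\langle R-R^n_s\rangle,\qquad \theta_n=\sup_R\frac{D(R)}{\chi_n(R)} .
$$

Then $\theta_n\to0$. Otherwise there would be points at which $\chi_n$ stays bounded and $D$ stays away from zero. Such points have the form $R^n_{s_n}+y_n$ with bounded $s_n$ and $y_n$, contradicting Eq. (C5).

Taylor's theorem gives $\langle e^{-\Omega t}y+\zeta\rangle\le\langle y\rangle+u\cdot\zeta+|\zeta|^2/2$, where $|u|\le1$ and $u$ does not depend on $\zeta$. Use $s+t$ in the infimum defining $\chi_n(R_t+\zeta)$, integrate with Eq. (C3), and take the infimum over $s$. The result is

$$
\tau_t\chi_n\le e^{\kappa^2t/2}\lambda(t)(1+C\hat t)\,\chi_n .
\tag{C6}
$$

Write $\Gamma^\delta=c_\delta-\mathcal K^\delta$, where $c_\delta=(\pi\delta)^{-1/2}$ and $\mathcal K^\delta$ has a nonnegative kernel. Appendix A and Eq. (C6) give

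$$
\|\mathcal K^\delta\|\le c_\delta+C,\qquad \mathcal K^\delta(\chi_nv)\le(c_\delta+C)\chi_nv ,
$$

with $C$ independent of $\delta$ and $n$. For $\alpha\le-C-1$, the series

$$
(\Gamma^\delta-\alpha)^{-1}=\sum_{j\ge0}\frac{(\mathcal K^\delta)^j}{(c_\delta-\alpha)^{j+1}}
$$

converges. It shows that $|f|\le\chi_nv$ implies $|(\Gamma^\delta-\alpha)^{-1}f|\le\chi_nv$.

Let $\beta^\delta$ be the scalar obtained from $\Gamma^\delta$ by replacing $T_t$ with $\lambda(t)$. Then $|(\Gamma^\delta-\beta^\delta)v|\le Dv\le\theta_n\chi_nv$, and therefore

$$
\left|v-(\beta^\delta-\alpha)(\Gamma^\delta-\alpha)^{-1}v\right|
=\left|(\Gamma^\delta-\alpha)^{-1}(\Gamma^\delta-\beta^\delta)v\right|\le\theta_n\chi_nv .
$$

As $\delta\to0$, we have $\beta^\delta\to\beta$ and the resolvents converge strongly, so the inequality survives almost everywhere. On the unit disk $\mathcal D_n$ centered at $R^n$ we have $\chi_n\le2$. This is Eq. (18).
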